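\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.72]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\half}{\tfrac12}

\title{\textbf{Finite termination of iterative proportional scaling on hierarchical models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when iterative proportional scaling (IPS) computes the maximum likelihood estimate (MLE) of a hierarchical model exactly. We introduce a combinatorial condition on the order of the margins, the Exact Running Intersection Property (ERIP), and prove that it holds if and only if one cycle of IPS returns the MLE for tables of every size. We then prove a dichotomy for repeated cycles through $k$ margins. Either IPS terminates within $2k-1$ cycles on every table, or it runs forever on almost every table with sufficiently many levels. Both criteria can be tested in polynomial time. Among decomposable models every number of cycles occurs, and so does non-termination.
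\end{abstract}

\section{Introduction}

Iterative proportional scaling (IPS) fits a log-linear model to a contingency table by rescaling one margin at a time. It goes back to Deming and Stephan \cite{DS}, and it converges to the maximum likelihood estimate (MLE) in whatever cyclic order the margins are taken \cite{Cs}. Sometimes it reaches the MLE after finitely many steps. Whether it does depends on the order as well as on the model.

Haberman \cite[Theorem 5.3]{Hab} proved that one cycle suffices when the order has the running intersection property (RIP), and Vomlel \cite{Vom} gave a further condition for one-cycle convergence. Coons, Langer and Ruddy \cite{CLR} studied one-cycle and finite convergence in the wider class of partition models. They extended the RIP to the generalized running intersection property (GRIP), proved that it is sufficient, and observed that it is not necessary. Coons, Harrington and Paul \cite{CHP} then showed that rational two-way quasi-independence models have representations with one-cycle convergence. For two margins, Reffel \cite{Ref} and Cohen and Nathanson \cite{CN} proved that IPS terminates within two steps or not at all. To our knowledge, no necessary and sufficient condition was known for hierarchical models, either for one cycle or for several.

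We give such conditions for all hierarchical models. To a sequence of margins we attach sets of variables $W_1,W_2,\dots$ by a short recursion on connected components. Theorem \ref{thm:main} shows that the margins which are guaranteed to be correct after $t$ steps are exactly the previously visited faces contained in $W_t$. Hence one cycle through $k$ margins is always exact if and only if $W_k$ contains every variable. We call this the Exact Running Intersection Property (ERIP). Unlike the RIP and the GRIP, it allows IPS to make errors and repair them later.

Our second main result, Theorem \ref{thm:dichotomy}, treats repeated cycles. If the recursion does not reach all variables within $2k-1$ cycles, then on almost every table of any sufficiently large fixed size IPS never terminates. The proof linearizes IPS at a table with entries $\pm1$, whose margins are Euler characteristics. Figure \ref{fig} summarizes the results.

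\begin{figure}[h]
\centering
$\begin{array}{ccc}
\text{RIP}\ \Longrightarrow\ \text{GRIP}\ \Longrightarrow\ \text{ERIP}
&\overset{\text{Cor. \ref{cor:onecycle}}}{\Longleftrightarrow}
&\text{one cycle is exact on all tables}\\[1ex]
W_{(2k-1)k}\text{ contains every variable}
&\overset{\text{Thm. \ref{thm:dichotomy}}}{\Longleftrightarrow}
&\text{IPS terminates on all tables}
\end{array}$
\caption{The main results, for a hierarchical model fitted through $k$ margins.}\label{fig}
\end{figure}

The results have two limits. They concern hierarchical models and not all partition models. Also, while exactness is proved for all numbers of levels, the converses are proved when the variables have enough levels; for one cycle, $k+1$ levels are enough.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:erip} introduces the ERIP and settles the case of one cycle, and Section \ref{sec:cycles} proves the dichotomy. Section \ref{sec:families} shows that decomposable models exhibit every possible behavior. Section \ref{sec:disc} lists open questions.

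\section{Preliminaries}\label{sec:prelim}

\subsection{Hierarchical Models}

A \textbf{format} is a product $R=R_1\times\dots\times R_n$ of finite sets. The elements of $R_v$ are the \textbf{levels} of the variable $v$, and the elements of $R$ are \textbf{cells}. The \textbf{data} are a probability distribution $d$ on $R$, possibly with zeros. For $H\subseteq[n]$ we write $p_H$ for the $H$-margin of a distribution $p$, and $p(x_H)$ for its entries.

Let $\Gamma$ be a simplicial complex on $[n]$; the empty set is always a face. Its \textbf{hierarchical model} consists of the positive distributions that are products of functions of $x_F$ with $F\in\Gamma$. By Birch's theorem, the MLE for positive $d$ is the unique $p$ in the model with $p_F=d_F$ for all $F\in\Gamma$ \cite[Corollary 7.3.9]{Sul}.

We use two standard facts about \textbf{decomposable} complexes \cite{BFMY,Lau}. First, they include the simplices and are closed under taking induced subcomplexes and gluing along a common face. Second, any sets $F_1,\dots,F_k$ generating a decomposable complex have a \textbf{junction tree}. This is a tree on $[k]$ in which $\{i: v\in F_i\}$ is connected for every $v$.

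\subsection{Iterative Proportional Scaling}

A \textbf{schedule} is a sequence $F_1,F_2,\dots$ of nonempty subsets of $[n]$. IPS starts from the uniform distribution $p^0$ and sets
\begin{equation}\label{eq:ips}
p^t(x)=p^{t-1}(x)\,\frac{d(x_{F_t})}{p^{t-1}(x_{F_t})},\qquad 0/0:=0 .
\end{equation}
Let $V_t=F_1\cup\dots\cup F_t$. Let $\Gamma_t$ be the complex generated by $F_1,\dots,F_t$, and let $G_t$ be its graph, with vertex set $V_t$.

The schedule is \textbf{cyclic of length $k$} if $F_{t+k}=F_t$ for all $t$ and $V_k=[n]$. We then write $\Gamma=\Gamma_k$ and $G=G_k$. In the language of \cite{CLR}, this is IPS on the multipartition matrix whose $i$th partition computes the $F_i$-margin. The $F_i$ need not be distinct or maximal. For positive $d$, the iterate $p^t$ is the MLE if and only if $p^t_{F_i}=d_{F_i}$ for all $i\in[k]$. The iterates are constant from then on, and we say that IPS has \textbf{terminated}.

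\begin{lemma}\label{lem:basic}
We have $p^t(x)>0$ if and only if $d(x_{F_s})>0$ for all $s\le t$, and for such $x$,
\begin{equation}\label{eq:rec}
p^t(x_{V_t})=d(x_{F_t})\,\frac{p^{t-1}(x_{V_{t-1}})}{p^{t-1}(x_{F_t\cap V_{t-1}})} .
\end{equation}
In particular, $p^t_{V_t}$ is unaffected by adding levels that do not occur in the data. The map $d\mapsto p^t$ is continuous on the closed simplex, and rational on the data with any given support.
\end{lemma}

\begin{proof}
By induction the support of $p^{t-1}$ contains that of $d$. So the denominator in \eqref{eq:ips} is positive whenever $d(x_{F_t})$ is, which gives the description of the support. Equation \eqref{eq:rec} holds because $p^{t-1}$ does not depend on the coordinates outside $V_{t-1}$. Rationality follows, as does continuity where $d(x_{F_t})>0$. At the remaining points, use $0\le p^t(x)\le d(x_{F_t})$.
\end{proof}

Thus if an identity $p^t_H=d_H$ fails for one $d$, it fails for all positive $d$ of the same format outside a proper algebraic subset.

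\section{Exact Running Intersection Property}\label{sec:erip}

The \textbf{boundary} of a vertex set $C$ in a graph consists of the vertices outside $C$ that have a neighbor in $C$.

\begin{definition}
A \textbf{branch} at time $t$ is a connected component $C$ of $G_t\setminus F_t$. Its \textbf{last visit} is the largest $j<t$ with $F_j\cap C\ne\emptyset$.
\end{definition}

The edges incident with $C$ are the same in $G_j$ and $G_t$. So $C$ is connected in $G_j$ and has the same boundary $\partial C\subseteq F_t$ in both graphs.

\begin{definition}\label{def:erip}
Define $W_t\subseteq V_t$ recursively. A set $H$ is \textbf{settled} at time $j$ if $H\in\Gamma_j$ and $H\subseteq W_j$. A branch $C$ with last visit $j(C)$ is \textbf{kept} if $\partial C$ is settled at time $j(C)$, and \textbf{lost} otherwise. Put
\[
W_t=F_t\ \cup\bigcup_{C\text{ kept at time }t}\big(W_{j(C)}\cap C\big).
\]
A cyclic schedule of length $k$ has the \textbf{exact running intersection property}, or \textbf{ERIP}, if $W_k=[n]$.
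\end{definition}

The sets $W_1,\dots,W_t$ can be computed in time polynomial in $n$ and $t$.

\begin{example}
Consider two orders of the facets of a decomposable complex.
\[
\begin{array}{c|ccccc}
F_t&124&235&136&123&47\\ \hline
W_t&124&12345&136&123456&[7]
\end{array}
\qquad
\begin{array}{c|ccccc}
F_t&124&235&136&47&123\\ \hline
W_t&124&12345&136&47&12356
\end{array}
\]
At time $3$ the branch $245$ is lost, because its boundary $13$ is not in $\Gamma_2$. The first order repairs this and has the ERIP. It does not have the GRIP, which would make its first three steps exact for $\Gamma_3$ \cite{CLR}, contrary to Theorem \ref{thm:main} below. The second order does not have the ERIP. That the order can matter for a decomposable model is classical; see \cite{BFH,Hab}.
\end{example}

Sufficiency rests on the familiar fact that scaling on one side of a separator preserves the conditional distribution on the other side.

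\begin{lemma}\label{lem:frozen}
Let $C\subseteq V_j$ be disjoint from $F_{j+1},\dots,F_t$, and let $B$ be its boundary in $G_j$. Then
\[
p^t(x_{C\cup B})\,p^j(x_B)=p^j(x_{C\cup B})\,p^t(x_B).
\]
\end{lemma}

\begin{proof}
Let $a(x_{C\cup B})$ be the product of the scaling factors of the steps $s\le t$ with $F_s\cap C\neq\emptyset$. All of these have $s\le j$, and the other factors do not involve $x_C$. Hence $p^j(x_{C\cup B})=a\,b(x_B)$ and $p^t(x_{C\cup B})=a\,b'(x_B)$ for some functions $b,b'$. Both sides of the identity equal $a\,b\,b'\sum_{x_C}a$.
\end{proof}

For necessity we insert one observation whose levels on $C$ occur nowhere else. It records any change on the boundary of $C$.

\begin{lemma}\label{lem:marked}
In Lemma \ref{lem:frozen}, assume also that $C$ is connected in $G_j$ and meets $F_j$. Let $y$ be a cell in the support of $d$ such that, for each $v\in C$, no other cell of the support has the level $y_v$. Then
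\[
\frac{p^t(y_w)}{d(y_w)}=\frac{p^t(y_B)}{p^j(y_B)}\qquad\text{for all }w\in C.
\]
\end{lemma}

\begin{proof}
Suppose that $p^j(x)>0$ and $x_v=y_v$ for some $v\in C$. By Lemma \ref{lem:basic}, $x$ agrees with $y$ on every $F_s\ni v$ with $s\le j$. As $C$ is connected, $x$ agrees with $y$ on $C\cup B$. So $p^j(y_v)=p^j(y_{C\cup B})$ for all $v\in C$. The same holds for $p^t$, whose support is contained in that of $p^j$. Taking $v\in F_j\cap C$ gives $p^j(y_{C\cup B})=d(y)=d(y_w)$. Now apply Lemma \ref{lem:frozen}.
\end{proof}

\begin{theorem}\label{thm:main}
Consider any schedule, and let $t\ge1$ and $H\subseteq V_t$.
\begin{enumerate}
\item[(a)] If $H$ is settled at time $t$, then $p^t_H=d_H$ for every format and all data.
\item[(b)] Otherwise, in every format with at least $t+1$ levels per variable, $p^t_H\ne d_H$ for all positive $d$ outside a proper algebraic subset.
\end{enumerate}
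\end{theorem}

\begin{proof}
We use induction on $t$. For (b) it is enough to find one $d$ with $p^t_H\neq d_H$.

Suppose that $H\notin\Gamma_t$. For $v\in H$ let $\phi_v$ take the values $1$ and $-1$ at two levels of $v$, and $0$ at the others. Put $d=p^0(1+\half\prod_{v\in H}\phi_v)$. Every $F_s$-margin of $d$ with $s\le t$ is uniform, so $p^t=p^0$. But $d_H$ is not uniform.

If $H\subseteq F_t$, then $H$ is settled and $p^t_H=d_H$. These two cases cover $t=1$.

In the remaining case $H$ is a face not contained in $F_t$. Then $H\setminus F_t$ lies in one branch $C$, with last visit $j$ and boundary $B$. We have $H\subseteq C\cup B$ and $H\in\Gamma_j$. Also $p^t_B=d_B$, because $B\subseteq F_t$.

Assume that $C$ is kept. Then $p^j_B=d_B$ by induction, so Lemma \ref{lem:frozen} gives $p^t_H=p^j_H$ for all data. Moreover $W_t$ and $W_j$ have the same intersection with $C\cup B$. So $H$ is settled at time $t$ if and only if it is settled at time $j$, and both claims follow by induction.

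Assume that $C$ is lost, so that $H$ is not settled. Reserve one level of each variable in $C$. The remaining format has at least $t\ge j+1$ levels per variable. By induction it has data $d'$ and a cell $y'$ with $p^j(y'_B)\ne d'(y'_B)$. Obtain $y$ from $y'$ by giving the variables of $C$ their reserved levels, and let
\[
d=(1-\varepsilon)d'+\varepsilon\,\mathbf 1_y .
\]
By Lemma \ref{lem:basic}, the iterates for $d$ satisfy $p^j(y_B)\ne d(y_B)=p^t(y_B)$ when $\varepsilon>0$ is small. Lemma \ref{lem:marked} gives $p^t(y_w)\ne d(y_w)$ for $w\in H\cap C$. Hence $p^t_H\neq d_H$.
\end{proof}

\begin{cor}\label{cor:onecycle}
For a cyclic schedule of length $k$, the following are equivalent.
\begin{enumerate}
\item The schedule has the ERIP.
\item One cycle of IPS returns the MLE for every format and all positive data.
\item In some format with at least $k+1$ levels per variable, one cycle fits all one-way margins for a set of data of positive measure.
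\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:main}(a) gives $1\Rightarrow2$, and $2\Rightarrow3$ is clear. Part (b), applied to singletons, gives $3\Rightarrow1$.
\end{proof}

The recursion also detects decomposability, which we need in the next section.

\begin{prop}\label{prop:decomp}
The induced subcomplex $\Gamma_t[W_t]$ is decomposable for every $t$.
\end{prop}

\begin{proof}
It is obtained from the simplex on $F_t$ by gluing on, for each kept branch $C$ with last visit $j$, the complex $\Gamma_j[W_j\cap(C\cup\partial C)]$ along the common face $\partial C$. Apply induction.
\end{proof}

\section{Termination in Finitely Many Cycles}\label{sec:cycles}

Throughout this section the schedule is cyclic of length $k$.

\begin{theorem}\label{thm:dichotomy}
Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $W_{(2k-1)k}=[n]$, and IPS terminates within $2k-1$ cycles for every format and all positive data.
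\item[(ii)] $W_{(2k-1)k}\ne[n]$, and there is an $N$ with the following property. In every format with at least $N$ levels per variable, the positive data on which IPS terminates lie in a countable union of proper algebraic subsets.
\end{enumerate}
\end{theorem}

\subsection{Trails}

A trail records how an error is created and then handed from branch to branch.

\begin{definition}
A \textbf{trail} consists of times $j_1<\dots<j_{r+1}$ and sets $C_1,\dots,C_r$ such that, with $B_m$ the boundary of $C_m$ in $G_{j_m}$:
\begin{enumerate}
\item $C_m$ meets $F_{j_m}$, misses $F_s$ for $j_m<s\le j_{m+1}$, and is a branch at one of these times $s$;
\item $B_1\notin\Gamma_{j_1}$, while for $m\ge2$ the set $B_m$ lies in $\Gamma_{j_m}$ and meets $C_{m-1}$.
\end{enumerate}
It \textbf{ends} at time $j_{r+1}$. It is \textbf{tight} if each $B_m$ is settled at time $j_{m+1}$. Infinite trails are defined in the same way.
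\end{definition}

\begin{lemma}\label{lem:trail}
\begin{enumerate}
\item[(a)] If $C$ is a lost branch at time $s$ and misses $F_{s+1},\dots,F_t$, then $C\cap W_t=\emptyset$.
\item[(b)] In any trail, $C_m\cap W_{j_{m+1}}=\emptyset$ for all $m$.
\item[(c)] Every $w\in V_t\setminus W_t$ lies in the last set of a tight trail ending at time $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $t\ge s$. Let $C'\supseteq C$ be the branch at time $t$, with last visit $j'$. If $C'=C$, it is lost. Otherwise $C'$ meets $\partial C\subseteq F_s$. Then $j'\ge s$, and $W_t\cap C\subseteq W_{j'}\cap C=\emptyset$.

(b) By induction on $m$, the set $B_m$ is not settled at time $j_m$. So (a) applies to $C_m$.

(c) We use induction on $t$. Let $C$ be the branch containing $w$, with last visit $j$. If $\partial C\notin\Gamma_j$, then $C$ with the times $j,t$ is a tight trail. If $\partial C\in\Gamma_j$ contains some $u\notin W_j$, append $C$ and $t$ to a tight trail for $u$ ending at $j$. Otherwise $C$ is kept and $w\notin W_j$. Take a tight trail for $w$ ending at $j$. By (b) its last set $C_r$ misses $\partial C\subseteq W_j$, so $C_r\subseteq C$. Then $B_r\subseteq W_j\cap(C\cup\partial C)\subseteq W_t$, and we may replace the last time $j$ by $t$.
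\end{proof}

\begin{prop}\label{prop:pump}
If $W_t=[n]$ for some $t\ge k$, then $W_{(2k-1)k}=[n]$. Otherwise there are an infinite tight trail and integers $m_0\ge1$, $P\ge2$ with $C_{m+P}=C_m$ for all $m>m_0$.
\end{prop}

\begin{proof}
Suppose that $W_t=[n]$ for some $t\ge k$. By Theorem \ref{thm:main} this persists at all later times. By Proposition \ref{prop:decomp}, the sets $F_1,\dots,F_k$ have a junction tree.

Let $C$ be a component of $G\setminus F_i$. The nodes whose sets meet $C$ form a subtree that avoids $i$. Let $(a,b)$ be the edge leaving this subtree towards $i$. Then $F_b$ contains $\partial C$ and misses $C$, so $C$ is the component of $G\setminus F_b$ containing $F_a\setminus F_b$. Thus $C$ is determined by a directed edge, and as $i$ varies there are at most $2k-2$ such sets.

Assume that $W_{(2k-1)k}\ne[n]$, and take a trail ending at that time. Since $B_1\in\Gamma\setminus\Gamma_{j_1}$, we have $j_1<k$. For each $c\in[2k-1]$ there is therefore an $m$ with $j_m<ck\le j_{m+1}$. All edges of $G$ incident with this $C_m$ are present at time $j_m$, so $C_m$ is one of the sets just counted. Hence two values $c<c'$ give indices $m<m'$ with $C_m=C_{m'}$. The times $j_m$ and $j_{m'}$ are the last visits to this set before $ck$ and $c'k$, so they differ by $(c'-c)k$. Repeating the segment between them gives an infinite trail. This contradicts Lemma \ref{lem:trail}(b).

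Now suppose that $W_t\neq[n]$ for all $t\ge k$. For $t>2k$, the set $W_t$ is determined by $t\bmod k$ and the preceding $k$ sets. So $(F_t,W_t)$ is eventually periodic. By Lemma \ref{lem:trail}(c) there are tight trails ending arbitrarily late, and consecutive times in a trail differ by less than $k$. Some tight trail therefore has two late indices $m<m'$ such that $C_m=C_{m'}$ and $j_{m'}-j_m$ is a multiple of the period. Repeat the segment between them.
\end{proof}

\subsection{A Signed Table}

Fix a trail as in the second case of Proposition \ref{prop:pump}, and put $Z=B_1$. The proof of Theorem \ref{thm:main} spends a new level at each step of a trail. To obtain one finite table we close the periodic part into a cycle. Errors can then return and cancel, and we control them by integrating against the Euler characteristic, in the sense of \cite{Viro}.

Choose integers $L>m_0$ and $Q>2nP+2$. Consider the space formed by:
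\begin{itemize}
\item the cube $[0,1]^Z$;
\item a directed path $o_0,e_1,o_1,\dots,e_L,o_L$ starting at the corner $o_0=0$ of the cube;
\item a directed cycle from $o_L$ to itself, with edges $e_{L+1},\dots,e_{L+PQ}$;
\item an isolated point $\infty$.
\end{itemize}
Let $\Omega$ be the set of its \textbf{pieces}, that is, its vertices, open edges and open faces. We encode them by \textbf{registers}, each labeled by a set of variables.
\begin{itemize}
\item For $z\in Z$, the \textbf{switch} $y_z$ has index $0$ and label $\{z\}$. On the cube it equals $0$, $\half$ or $1$ according as the $z$th factor of the piece is $\{0\}$, $(0,1)$ or $\{1\}$. Elsewhere it is $0$.
\item For $1\le m\le L$, the \textbf{switch} $y_m$ has index $m$ and label $C_m$. It equals $1$ on the cube and on the path before $e_m$, equals $\half$ on $e_m$, and is $0$ elsewhere.
\item For $1\le i\le P$, the \textbf{dial} $u_i$ has label $C_{L+i}$ and values in $(\half\Z/Q\Z)\cup\{\infty\}$. It is $0$ on the cube and the path, and $\infty$ at $\infty$. Along the cycle it increases by $\half$ on entering, and again on leaving, an edge $e_m$ with $m\equiv L+i \pmod P$.
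\end{itemize}
The level of a variable $v$ at a piece is the list of values of the registers whose labels contain $v$. This embeds $\Omega$ in a finite format. The values that any set of registers takes on $\Omega$ are exactly those obeying two rules.
\begin{enumerate}
\item[(R1)] A positive switch forces each switch of larger index to be $1$, and each dial to be $0$.
\item[(R2)] The dials are all $\infty$, or they come from a common piece of the cycle.
\end{enumerate}

At time $t$, a register with label $C$ has one \textbf{copy} on each connected component of $G_t[C\cap V_t]$. Two copies are \textbf{adjacent} if they meet a common $F_s$ with $s\le t$. For data with support $\Omega$, let $\Omega^t$ be the support of $p^t_{V_t}$. By Lemma \ref{lem:basic}, it consists of the assignments of values to the copies such that (R1) and (R2) hold among the copies meeting $F_s$, for each $s\le t$. The \textbf{sign} of a value is $-1$ if it lies in $\half+\Z$, and $1$ otherwise.

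\begin{lemma}\label{lem:euler}
\begin{enumerate}
\item[(a)] Fix the values of some copies in a way that extends to $\Omega^t$. The sum, over all extensions, of the product of the signs of the remaining copies is $1$.
\item[(b)] $\Omega^t=\Omega$ for $t\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) First consider any finite system of switches, subject to (R1) between adjacent ones. Call an unfixed switch \emph{bound} if a chain of applications of (R1), starting from a fixed positive switch, forces it. Call the other unfixed switches \emph{free}. Setting the bound switches to $1$ and the free ones to $0$ gives the least solution, which contributes $1$. In any other solution, take the positive free switch of smallest index, breaking ties by a fixed order. It has no positive neighbor of smaller index, since such a neighbor would be fixed or bound. So we may exchange its values $\half$ and $1$. This is a sign-reversing involution, and the sum is $1$.

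Next consider dials alone. The sum is a product over the connected components of their adjacency graph, which has at most $nP$ vertices. If a copy is fixed at $\infty$, so is its whole component. Suppose that a copy is fixed at a finite value, and lift this value to $\half\Z$. Adjacent copies differ by at most $1$ and $Q>2nP+2$. So each assignment on the component lifts uniquely, with adjacent copies still differing by at most $1$, and the lifts of the fixed values do not depend on the assignment. A lifted copy of $u_i$ amounts to a sequence of switches, one for each edge $e_m$ of the unrolled cycle with $m\equiv L+i\pmod P$. Rule (R2) becomes (R1) for these switches, and only finitely many of them can vary. So the component contributes $1$. If none of its copies is fixed, summing over the values of one copy gives $Q-Q+1=1$.

In general, fix all dials and sum over the switches first. A nonzero dial fixes its adjacent switches at $0$. So this sum is $1$ if the least solution for the switches is compatible with the dials, and $0$ otherwise. Compatibility means that certain dial copies equal $0$, and we are reduced to dials alone.

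(b) For $t\ge k$ each register has one copy. The switch $y_z$ is adjacent to $y_1$ because $z\in B_1$. Registers labeled $C_m$ and $C_{m+1}$ are adjacent because $B_{m+1}$ meets $C_m$. So (R1) holds among all switches by transitivity, and (R2) holds among all dials by the lifting above. Finally, if some switch is positive, then so is $y_L$. This forces $u_P=u_1=0$, and hence all dials are $0$.
\end{proof}

On data with support $\Omega$, the iterates are rational functions given by \eqref{eq:rec}. An identity between their margins therefore remains valid for signed data of total mass $1$, provided that no denominator vanishes. We use the signed data
\[
d_\alpha(\omega)=(-1)^{\dim\omega}\big(1+\alpha g(\omega)\big),\qquad g=\mathbf 1[y_1=1]\prod_{z\in Z}\big(1-\mathbf 1[y_z=1]\big).
\]
At $\alpha=0$, the value of $p^t_{V_t}$ at a point of $\Omega^t$ is the product of the signs of all copies. This follows by induction from Lemma \ref{lem:euler}: the quotient in \eqref{eq:rec} is the product over the copies missing $F_t$, and $d_0(x_{F_t})$ is the product over those meeting $F_t$. In particular, every denominator is $\pm1$.

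Let $E_t[\,\cdot\mid H]$ denote conditional expectation given $x_{H\cap V_t}$ for this signed measure, and put $E=E_k$. If $z\in Z\setminus H$, then exchanging $y_z=0$ with $y_z=\half$ on the cube shows that
\begin{equation}\label{eq:source}
E[g\mid H]=0 .
\end{equation}
So $d_\alpha$ has total mass $1$. Let $f_t$ be the logarithmic derivative of $p^t_{V_t}$ at $\alpha=0$. Then $f_0=0$ and
\begin{equation}\label{eq:lin}
f_t=f_{t-1}-E_{t-1}[f_{t-1}\mid F_t]+E[g\mid F_t]\qquad\text{on }\Omega^t .
\end{equation}

Let $J$ be a set of pairs, each made of a switch and a variable of $V_t$ in its label. Let $\chi_J$ be the indicator that all the corresponding copies equal $1$. The \textbf{depth} of $J$ is its largest index. A copy is \textbf{forced} by $J$ if it occurs in $J$, or is reached from $J$ by a chain of applications of (R1) between adjacent copies. Put $D=nP^2$.

\begin{lemma}\label{lem:force}
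Let $J$ have depth at most $a$, where $m_0\le a\le L-D$. Then $E_t[\chi_J\mid H]$ is the indicator that every forced copy meeting $H$ has its forced value. It equals $\chi_{J'}$, where $J'$ consists of the forced pairs with variable in $H$ and index at most $a+D$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:euler}(a), the conditional expectation at $x$ is $1$ if some $x'\in\Omega^t$ agrees with $x$ on $H$ and has $\chi_J(x')=1$, and it is $0$ otherwise.

Consider the copies of dials and of switches of index above $m_0$, and give $u_i$ the index $L+i$. Say that two of them have the same \emph{type} if their indices agree modulo $P$ and they occupy the same component. There are at most $nP$ types. Adjacency depends only on types, and copies of the same type are adjacent.

Suppose that a forcing chain from $J$ passes above index $a$. Its first such step can be redirected to the copy of the same type with index in $(a,a+P]$. From there, raising the index by at most $P$ per step, we reach every type in the same adjacency component at an index at most $a+D$. Each copy so reached forces all later copies of its type.

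It follows that the forced dial copies fill whole components, and that $\chi_{J'}(x)=1$ exactly when all forced copies meeting $H$ have their forced values in $x$. This condition is necessary for $x'$ to exist. If it holds, we obtain $x'$ from $x$ by giving every forced copy its forced value.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dichotomy}}

If $W_{(2k-1)k}=[n]$, then (i) holds by Theorem \ref{thm:main}(a). Otherwise Proposition \ref{prop:pump} supplies the trail used above. We choose $L$ and $Q$ so that the first-order error on $\Omega$ never vanishes.

The function $g$ is a linear combination of functions $\chi_J$ of depth $1$. By \eqref{eq:lin} and Lemma \ref{lem:force}, if $L\ge m_0+tD$, then
\begin{equation}\label{eq:form}
f_t\text{ is a combination of functions $\chi_J$ of depth $\le m_0+tD$, independent of $L$ and $Q$.}
\end{equation}

\medskip\noindent\emph{Step 1: the error follows the trail.}
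Let
\[
\delta_t(\omega,H)=E_t[f_t\mid H](\omega)-E[g\mid H](\omega)
\]
be the logarithmic derivative of $p^t(\omega_H)/d_\alpha(\omega_H)$ at $\alpha=0$. In this step $L$ is large compared with the times considered. Since $Z\notin\Gamma_{j_1}$, equations \eqref{eq:source} and \eqref{eq:lin} give $f_{j_1}=0$. The only piece of the cube that agrees with $e_1$ on $Z$ is $o_0$, and $g(o_0)=1$. Hence $\delta_{j_1}(e_1,B_1)=-1$.

Choose $w\in C_m\cap B_{m+1}$. The only piece with $y_m=\half$ is $e_m$, so Lemma \ref{lem:marked} applies to it. As the trail is tight, the $B_m$-margin is correct at time $j_{m+1}$. Therefore
\[
\delta_{j_{m+1}}(e_m,\{w\})=-\delta_{j_m}(e_m,B_m).
\]
We claim that the left side equals $\delta_{j_{m+1}}(e_{m+1},B_{m+1})$. Let $\chi_J$ be a term of $f_{j_{m+1}}$ or of $g$, and take $t=j_{m+1}$ or $t=k$ accordingly. The set $B_{m+1}$ misses $C_{m+1}$. So by Lemma \ref{lem:force}, $E_t[\chi_J\mid B_{m+1}](e_{m+1})=1$ exactly when no copy of index at most $m$ that meets $B_{m+1}$ is forced. Since $B_{m+1}\in\Gamma_t$, this happens exactly when the copy of $y_m$ at $w$ is not forced. The same criterion describes $E_t[\chi_J\mid\{w\}](e_m)$, which proves the claim. By induction,
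\begin{equation}\label{eq:alive}
\delta_{j_{m+1}}(e_m,\{w\})=\pm1 .
\end{equation}

\medskip\noindent\emph{Step 2: the later cycles.}
For $t\ge k$ let $h_t=f_t-g$, a function on $\Omega$. For $t>k$, equation \eqref{eq:lin} reads $h_t=h_{t-1}-E[h_{t-1}\mid F_t]$. A \emph{block} is a class of pieces with the same levels on $F_t$.

Some step $s\in(k,2k]$ has $F_s\supseteq Z$, and then $h_s$ vanishes on the cube away from $o_0$. In particular, on the cube $h_s$ is unchanged when a coordinate is switched between $\half$ and $1$. Later steps preserve this property. Indeed, in a block on which some $y_z$ with $z\in F_t$ is positive, the conditional expectation is obtained by setting the remaining cube coordinates to $0$. All other pieces of the cube lie in the block of $o_0$. Consequently, for $t>2k$, the pieces of the cube other than $o_0$ cancel in the signed sum of $h_{t-1}$ over the block of $o_0$.

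For an edge $e$ of the path or the cycle, with initial vertex $o$, put $c_t(e)=h_t(e)-h_t(o)$. Call $e_m$ \emph{cut} at time $t$ if $F_t$ meets $C_m$. An uncut edge lies in the block of its initial vertex. A cut edge $e$ is a block by itself, so $h_t(e)=0$. Let $S(e)$ be the set of uncut edges for which $e$ is the first cut edge ahead. Apart from pieces of the cube, the block of $o$ consists of $o$, the edges of $S(e)$ and their initial vertices. Its mass is $1$, so
\[
E[h_{t-1}\mid F_t](o)=h_{t-1}(o)-\sum_{e'\in S(e)}c_{t-1}(e').
\]
For $t>2k$ we obtain
\begin{equation}\label{eq:transport}
c_t(e)=\begin{cases}c_{t-1}(e)&\text{if $e$ is uncut,}\\ -\sum_{e'\in S(e)}c_{t-1}(e')&\text{if $e$ is cut.}\end{cases}
\end{equation}

By \eqref{eq:form}, $c_{2k}$ is supported on the first $m_0+2kD$ edges and does not depend on $L\ge m_0+2kD$ or on $Q$. Let $\tilde c_t$ evolve from it by \eqref{eq:transport} on the infinite path with labels $C_1,C_2,\dots$. Each $\tilde c_t$ has finite support. Rule \eqref{eq:transport} commutes with winding the infinite path around our cycle. So $c_t(e)$ is the sum of $\tilde c_t$ over the edges that wind onto $e$.

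Let $t=j_{m+1}\ge2k$, and take $L$ large. Every $\chi_J$ has the same value at $e_m$ and $o_m$, so \eqref{eq:alive} gives $h_t(o_m)=h_t(e_m)=\pm1$. The edge $e_{m+1}$ is cut at time $t$, so $\tilde c_t(e_{m+1})=\mp1$. As $m$ is arbitrarily large and the rule is linear, $\tilde c_t\ne0$ for all $t\ge 2k$.

\medskip\noindent\emph{Step 3: the length of the cycle.}
Now fix $L=m_0+2kD$. In each cycle of IPS, every edge is cut and overwritten using only earlier edges. So $\tilde c_t$ vanishes on the first $L$ edges from some time $t_0$ on. Encode $\tilde c_{t_0}$ as a vector $b(\lambda)\in\Z[\lambda]^P$ with
\[
b_i(\lambda)=\sum_{r\ge0}\tilde c_{t_0}(e_{L+rP+i})\,\lambda^r .
\]
By periodicity, one cycle of IPS acts on such vectors by a $P\times P$ matrix $M(\lambda)$ over $\Z[\lambda]$. By Step 2, $M^Pb\ne0$. Choose $Q>2nP+2$ such that $M(\zeta)^Pb(\zeta)\ne0$ for $\zeta=\exp(2\pi\sqrt{-1}/Q)$. The kernels of the powers of a $P\times P$ matrix stabilize by the $P$th power, so $M(\zeta)^rb(\zeta)\ne0$ for all $r$. Winding onto the cycle is reduction modulo $\lambda^Q-1$. Hence $c_{t_0+rk}$ is nonzero on the cycle for all $r$.

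Let $N$ be the largest number of levels that this $\Omega$ uses for one variable, and take any format with at least $N$ levels per variable. Suppose that for some $t$ the equations $p^t_{F_i}=d_{F_i}$, $i\in[k]$, hold for all positive $d$. Then they hold at all later times. They extend to data with support $\Omega$ by continuity, and to $d_\alpha$ by rationality. So $E[h_s\mid F_i]=0$ for all $i$ and all large $s$. Every piece of the cycle is a block by itself for some $F_i$; for a vertex, take an $F_i$ that meets the labels of its incident edges. Thus $h_s$ and $c_s$ vanish on the cycle for large $s$, a contradiction. For each $t$, termination by time $t$ is therefore confined to a proper algebraic subset. This proves (ii). \qed

\section{Model Families}\label{sec:families}

We first record a family on which the ERIP is much weaker than the RIP.

\begin{prop}
Every order of the edges of a forest without isolated vertices has the ERIP.
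\end{prop}

\begin{proof}
A branch adjacent to both ends of $F_t$ would close a cycle. So every boundary has at most one element, and $W_t=V_t$ by induction.
\end{proof}

For a path with $k$ edges, all $k!$ orders are therefore exact, while only $2^{k-1}$ have the RIP.

The next two schedules contain sets that are not facets. To obtain an order of the facets of a decomposable complex, add one private variable to each of the $k$ sets. The conditional distribution of a private variable is correct from its first visit on, and the margin of the old variables evolves as before. So the number of cycles is unchanged.

\begin{prop}\label{prop:slow}
For every $c\ge2$ there are a decomposable complex with $3c$ facets and an order of them for which $c$ cycles are always exact, but $c-1$ cycles are not.
\end{prop}

\begin{proof}
Let $r=c-1$, and use the variables $a,b,0,1,\dots,r$. The cycle starts with $\{r-1,r\}$. It continues with
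\[
\{m-1\},\ \{m+1\},\ \{m-1,m\}\qquad\text{for }m=r-1,r-2,\dots,1,
\]
and it ends with $\{a,0\},\{b,0\},\{a,b\},\{1\},\{a,b,0\}$. These are $3c$ sets. Put $U_i=\{a,b,0,\dots,i\}$. By Theorem \ref{thm:main} it suffices to show that $W=U_i$ at the end of cycle $i+1$, for $0\le i\le r$.

In the last three steps of the first cycle, the branches $\{0,\dots,r\}$, $U_0$ and $\{1,\dots,r\}$ are lost in turn. This gives the case $i=0$.

Suppose that a cycle ends with $W=U_i$, where $i<r$. In the next cycle, $U_i\setminus\{i\}$ is not visited before the step $\{i,i+1\}$. It is kept at that step, so $W\supseteq U_{i+1}$. The remaining sets of the cycle lie in $U_{i+1}$ and change nothing. This completes the case $i=r-1$. If $i\le r-2$, consider the four consecutive steps $\{i+1,i+2\}$, $\{i\}$, $\{i+2\}$, $\{i,i+1\}$. At the first, the branch $U_i$ is lost, because its boundary $\{i+1\}$ was not settled at the end of the previous cycle. Then the branches $\{i+1,\dots,r\}$, $U_{i+1}$ and $\{i+2,\dots,r\}$ are lost in turn. So the cycle ends with $W=U_{i+1}$.
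\end{proof}

The bound in Theorem \ref{thm:dichotomy}(i) thus has the right order of magnitude. Alternative (ii) also occurs for decomposable models, even for binary tables.

\begin{prop}\label{prop:never}
On binary variables $a,b,0,1,2$, the cyclic schedule
\[
01,\quad 2,\quad 0,\quad 12,\quad a0,\quad b0,\quad ab,\quad 2,\quad ab0
\]
generates a decomposable complex, and for almost all data IPS never terminates.
\end{prop}

\begin{proof}
Take positive data for which the odds ratios of $01$ and $12$ differ from $1$, and for which the first step $ab$ changes the margin of variable $0$. These conditions are generic. For the last one, let $x_a,x_b$ be independent fair bits and $x_0=x_ax_b$; the step then changes the probability of $x_0=1$ from $1/4$ to $3/16$.

From the fourth step on, the $012$-margin is a Markov chain with the two odds ratios of the data. So a nontrivial rescaling of either end changes the margin of the other end. Say that an end $v\in\{0,2\}$ is \emph{tilted} if $p(x_v\mid x_1)\propto d(x_v\mid x_1)\,\theta(x_v)$ with $\theta$ nonconstant. If $v$ is tilted and the margin of $1$ is correct, then the margin of $v$ is wrong.

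In the first cycle, the step $ab$ makes the margin of $2$ wrong, so the next step tilts $2$. After the step $ab0$, the conditional distribution of $ab$ given $0$ is correct and remains so. From then on the steps $a0$ and $ab0$ act as the step $0$, while $b0$ and $ab$ do nothing.

Suppose that a cycle starts with $2$ tilted. After the step $01$, the margin of $2$ is wrong. The step $2$ then spoils the margin of $0$, and the step $0$ tilts $0$. After the step $12$, the margin of $0$ is wrong. The step $a0$ spoils the margin of $2$, and the following step $2$ tilts $2$ again. So the $12$-margin is wrong at the end of every cycle.
\end{proof}

\section{Discussion}\label{sec:disc}

For hierarchical models, one recursion decides whether IPS is exact after one cycle, after a given number of steps, or ever. Three questions remain.

\begin{question}
Do two levels per variable suffice in Theorems \ref{thm:main}(b) and \ref{thm:dichotomy}(ii)?
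\end{question}

Our proofs use additional levels to keep different errors from cancelling. We know of no schedule that fails the criterion and is exact on all binary tables.

\begin{question}
Is there a similar recursion for arbitrary multipartition matrices?
\end{question}

Such a recursion would have to include both the ERIP and the GRIP. A general matrix offers no spare levels, so a proof of necessity would need a substitute for Lemma \ref{lem:marked}.

\begin{question}
What is the largest finite number of cycles needed by a schedule of length $k$?
\end{question}

By Theorem \ref{thm:dichotomy} and Proposition \ref{prop:slow}, it lies between $\lfloor k/3\rfloor$ and $2k-1$.

\begin{thebibliography}{99}\small
\bibitem{BFMY} C. Beeri, R. Fagin, D. Maier and M. Yannakakis. On the desirability of acyclic database schemes. \emph{J. ACM} 30 (1983), 479--513.
\bibitem{BFH} Y. M. M. Bishop, S. E. Fienberg and P. W. Holland. \emph{Discrete Multivariate Analysis}. MIT Press, 1975.
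\bibitem{CN} A. Cohen and M. B. Nathanson. Sinkhorn limits in finitely many steps. arXiv:1912.00095.
\bibitem{CHP} J. I. Coons, H. A. Harrington and N. C. Paul. Geometry of rational quasi-independence models as toric fiber products. arXiv:2405.13897.
\bibitem{CLR} J. I. Coons, C. Langer and M. Ruddy. Rational partition models under iterative proportional scaling. arXiv:2206.00173. See also: Classical iterative proportional scaling of log-linear models with rational maximum likelihood estimator. \emph{Internat. J. Approx. Reason.} 164 (2024), 109043.
\bibitem{Cs} I. Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.} 3 (1975), 146--158.
\bibitem{DS} W. E. Deming and F. F. Stephan. On a least squares adjustment of a sampled frequency table when the expected marginal totals are known. \emph{Ann. Math. Statist.} 11 (1940), 427--444.
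\bibitem{Hab} S. J. Haberman. \emph{The Analysis of Frequency Data}. University of Chicago Press, 1974.
\bibitem{Lau} S. L. Lauritzen. \emph{Graphical Models}. Oxford University Press, 1996.
\bibitem{Ref} F. P. Reffel. Termination of the iterative proportional fitting procedure. Preprint 02/2014, Institut f\"ur Mathematik, Universit\"at Augsburg.
\bibitem{Sul} S. Sullivant. \emph{Algebraic Statistics}. American Mathematical Society, 2018.
\bibitem{Viro} O. Ya. Viro. Some integral calculus based on Euler characteristic. In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 127--138.
\bibitem{Vom} J. Vomlel. \emph{Methods of Probabilistic Knowledge Integration}. PhD thesis, Czech Technical University, 1999.
\end{thebibliography}

\end{document}
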